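\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[noend]{algorithm2e}
\DontPrintSemicolon
\RestyleAlgo{ruled}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{Determining Who Won an Election: A Simpler Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
This paper revisits the problem of finding the winner of an election at minimum expected cost, when the votes are independent random variables and each has a known inspection cost. Hellerstein, Liu, and Schewior gave a $4$-approximation algorithm for absolute majority and an $8$-approximation algorithm for relative majority. We give one short, self-contained proof for both voting rules, and it improves the factor $8$ to $6$. The proof compares the set of votes inspected by an optimal strategy with a prefix of a sorted list and cancels the votes they share. It uses no submodular cover, no linear programming, and no earlier optimality theorem. It also recovers the known guarantees with two and three rounds of adaptivity, and it gives an $8$-approximation for relative majority with two rounds.
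\end{abstract}

\section{Introduction}

We study the following problem of Hellerstein, Liu, and Schewior~\cite{HLS24}. An election has $n$ votes and $d$ candidates. The votes are independent, and vote $i$ is for candidate $j$ with a given probability $p_{i,j}\in(0,1)$. We learn the value of vote $i$ by paying $c_i\geq 0$. The aim is to learn who won, or that nobody did, at minimum expected cost. Under \emph{absolute majority}, a winner needs more than $n/2$ votes. Under \emph{relative majority}, a winner needs more votes than every other candidate.

Whether a fixed candidate has an absolute majority is a $k$-of-$n$ function. Salloum and Breuer~\cite{SB84} and Ben-Dov~\cite{BD81} showed how to evaluate such functions optimally. Their strategy, called SBB, keeps one sorted list for each possible answer and always inspects a vote that both lists would need.

For general $d$, the algorithms of~\cite{HLS24} have two phases. Phase~1 inspects the cheapest votes until at most two candidates remain, and Phase~2 deals with those two. The main result of~\cite{HLS24} is that this gives polynomial-time approximation factors of $4$ for absolute majority and $8$ for relative majority. These are also the factors reported in a recent survey~\cite{Unl25}, and we know of no other proof of them.

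\subsection{Our Contribution}

We keep the two phases and give a simpler analysis of each. The result matches or improves the guarantee in each of the four theorems of~\cite{HLS24}.

\begin{center}
\begin{tabular}{llcc}
\hline
Voting rule & Rounds of adaptivity & \cite{HLS24} & This paper\\
\hline
absolute majority & unrestricted & $4$ & $4$\\
absolute majority & $3$ & $6$ & $6$\\
absolute majority & $2$ & $10$ & $10$\\
relative majority & unrestricted & $8$ & $6$\\
relative majority & $2$ & -- & $8$\\
\hline
\end{tabular}
\end{center}

Consider Phase~1 first. The analysis in~\cite{HLS24} treats the two voting rules separately. For each, it bounds the remaining length of the phase from every intermediate state, and then charges blocks of votes to the most expensive vote of the optimum, the second most expensive, and so on. We look at a single state, the one just before the phase ends. Three candidates are still in the race there, and the optimum has to rule out two of them. As observed in~\cite{HLS24}, every vote counts against at least one of these two. Once we cancel the votes that both strategies inspect, this observation gives the cost bound directly.

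For Phase~2, the proof in~\cite{HLS24} relies on the optimality of SBB. For relative majority, it also constructs a submodular goal function, invokes the primal--dual guarantee for Adaptive Dual Greedy~\cite{DHK16}, estimates the ratio in that guarantee, and adds a further step for ties. We handle both rules with one task, which we call a \emph{duel}: find the sign of a constant plus a sum of independent terms in $\{-1,0,1\}$. The pigeonhole step of SBB works for any duel.

The usual analysis of SBB does not extend, because it shows that each list is optimal conditioned on its own answer. Suppose that $\alpha$ leads $\beta$ by one and that two votes are left. The first costs $1$ and is almost certainly for an irrelevant third candidate. The second costs $3\varepsilon$, is for $\alpha$ with probability $\varepsilon$, and is otherwise almost certainly for $\beta$. Sorting by cost per expected progress towards a win for $\alpha$ puts the expensive vote first. Conditioned on that win, however, the cheap vote almost always suffices.

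We therefore do not condition on the answer. Instead, we replace each cost by a random cost with the same mean, chosen so that the desired bound holds on every realization. This shows that SBB is within a factor of $2$ for every duel, ties included, and the same lines prove its optimality for $k$-of-$n$ functions.

For absolute majority, our $4$-approximation algorithm is that of~\cite{HLS24}, and only the proof is new. For relative majority, we replace their second phase by a single duel.

\subsection{Further Related Work}

Several of our tools come from earlier work. The weights with which we measure progress are those underlying the goal functions of~\cite{HLS24}. The fact that the decision to inspect a variable cannot depend on its value is the Neighbor Property of Deshpande, Hellerstein, and Kletenik~\cite{DHK16}. Using this fact to amortize inspection costs is familiar from work on Pandora's box by Kleinberg, Waggoner, and Weyl~\cite{KWW16} and by Singla~\cite{Sin18}. After amortizing, we apply the textbook exchange argument for greedy knapsack. Our amortization depends on which votes the two strategies share, and this is what lets it cover both answers at once. For the classical analysis of SBB, see Boros and \"Unl\"uyurt~\cite{BU99}.

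To limit adaptivity we use, as~\cite{HLS24} does, the cost-sensitive round robin of Allen et al.~\cite{AHKU17}, which Gkenosis et al.~\cite{GGHK18} applied to $k$-of-$n$ functions. The factor of $2$ that it loses is unavoidable for non-adaptive strategies for those functions~\cite{NRS25}. Plank and Schewior~\cite{PS22} combine the cheapest-first order with the two SBB lists for stochastic score classification. Brody et al.~\cite{BDHL26} study the related problem of deciding whether an election with $d$ candidates is unanimous.

\subsection{Overview}

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:phases} analyzes the two phases. The theorems for absolute and relative majority follow in Sections~\ref{sec:absolute} and~\ref{sec:relative}. Section~\ref{sec:conclusion} lists the questions that remain.

\section{Preliminaries}\label{sec:prelim}

Let $X=(X_1,\dots,X_n)\in[d]^n$ be the votes, where $[d]=\{1,\dots,d\}$. Let $f(X)$ be the winner under the rule in question, or $0$ if there is none. For $S\subseteq[n]$, let $N_j(S)$ be the number of votes in $S$ for candidate $j$. For any numbers $a_i$, we write $a(S)=\sum_{i\in S}a_i$. Ties in sorting are broken by index.

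On a given realization, a set $S$ \emph{determines} a function of $X$ if no change to the votes outside $S$ alters its value. A strategy inspects votes one at a time until the inspected set determines $f$. Throughout, $O$ is the random set inspected by a fixed optimal strategy, which we may take to be deterministic, and $\OPT=\E[c(O)]$. A \emph{$\gamma$-approximation algorithm} has expected cost at most $\gamma\cdot\OPT$ and finds each next vote in polynomial time. Our algorithms only sort and count, so we discuss only their cost. In one \emph{round of adaptivity}, an algorithm fixes an order of the remaining votes and follows it until a stopping condition holds.

We call a random set $S=S(X)$ \emph{blind} if, for each $i$, changing $X_i$ alone never changes whether $i\in S$. The set $O$ is blind, because two runs on inputs that differ only in $X_i$ coincide until vote $i$ is inspected.

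\section{The Two Phases}\label{sec:phases}

\subsection{Phase 1: Cheapest Votes First}

Candidate $j$ \emph{survives} a set $S$ if giving all votes outside $S$ to $j$ would leave $j$ with more than $n/2$ votes (absolute majority), or with at least as many votes as every other candidate (relative majority). Phase~1 inspects votes in increasing order of cost. It stops when at most two candidates survive the inspected set, or when no vote is left. Let $P$ be the set it inspects.

\begin{lemma}\label{lem:phase1}
On every realization, $c(P)\leq\rho\,c(O)$, where $\rho=2$ for absolute majority and $\rho=4$ for relative majority.
\end{lemma}

\begin{proof}
Assume $P\neq\emptyset$, let $\ell$ be its last vote, and let $A=P\setminus\{\ell\}$. At least three candidates survive $A$. Choose two of them, $j$ and $k$, that differ from $f(X)$. We first find weights $u_i\in[1,\rho]$ with $u(A)<u(O)$.

For absolute majority, each $h\in\{j,k\}$ satisfies
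\[
|A|-N_h(A)<n/2\leq|O|-N_h(O).
\]
The left inequality holds because $h$ survives $A$. The right one holds because giving all votes outside $O$ to $h$ does not change $f$. Adding over $h$ shows that $u_i=\one[X_i\neq j]+\one[X_i\neq k]$ works.

For relative majority, if $f(X)=0$, then any single vote can be changed to make one of the tied leaders win. In that case $O=[n]$ and the lemma is trivial. Otherwise, let $v$ be the winner. For the same two reasons as above, each $h\in\{j,k\}$ satisfies
\[
|A|-N_h(A)+N_v(A)\leq n<|O|-N_h(O)+N_v(O),
\]
so $u_i=\one[X_i\neq j]+\one[X_i\neq k]+2\cdot\one[X_i=v]$ works.

In both cases, cancelling the votes in $A\cap O$ gives
\[
|A\setminus O|\leq u(A\setminus O)<u(O\setminus A)\leq\rho\,|O\setminus A|.
\]
Votes in $A$ cost at most $c_\ell$, and all other votes cost at least $c_\ell$. Therefore
\[
c(P)\leq c(A\cap O)+(|A\setminus O|+1)\,c_\ell
\leq c(A\cap O)+\rho\,|O\setminus A|\,c_\ell
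\leq\rho\,c(O).\qedhere
\]
\end{proof}

\subsection{Phase 2: Duels}

Suppose that our algorithm has reached some state, and let $R$ be the set of votes it has not inspected. In this subsection, everything is conditioned on that state. The votes outside $R$ are thus constants, and those in $R$ are independent with their original distributions.

A \emph{duel} is the task of determining the sign (positive, negative, or zero) of
\[
D=s+\sum_{i\in R}y(X_i).
\]
Here $s$ is a constant, $y\colon[d]\to\{-1,0,1\}$ takes both values $-1$ and $1$, and we require the sign of $D$ to be a function of $f(X)$. Put $\kappa=1$ if $y$ never takes the value $0$, and $\kappa=2$ otherwise.

For $\sigma\in\{+,-\}$, read as $\pm1$, define weights, prices, and a threshold by
\[
w_i^\sigma=1+\sigma y(X_i)\in\{0,1,2\},\qquad
\pi_i^\sigma=\frac{c_i}{\E[w_i^\sigma]},\qquad
\theta^\sigma=|R|-\sigma s.
\]
Given the votes in $S\subseteq R$, the smallest possible value of $\sigma D$ is $w^\sigma(S)-\theta^\sigma$. Hence
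\begin{equation}\label{eq:certificate}
S\text{ determines that $D$ has sign }\sigma
\quad\Longleftrightarrow\quad w^\sigma(S)>\theta^\sigma.
\end{equation}
If $D=0$, then only $S=R$ determines the sign, since any single vote can change $D$.

Let $L^\sigma$ list $R$ in increasing order of $\pi_i^\sigma$, and define
\[
G^\sigma=\{i\in R:\text{the votes before $i$ in $L^\sigma$ have total $w^\sigma$-weight at most }\theta^\sigma\},
\qquad G=G^+\cap G^-.
\]
The set $G$ is blind by definition. By~\eqref{eq:certificate}, $G^\sigma=R$ unless $D$ has sign $\sigma$. So if $D=0$, then $G=R$. If $D$ has sign $\sigma$, then $G=G^\sigma$ is the shortest prefix of $L^\sigma$ whose weight exceeds $\theta^\sigma$. In either case, $G$ determines the sign.

We first show that $G$ is cheap, and then that we can avoid inspecting anything outside it.

\begin{lemma}\label{lem:greedy}
$\E[c(G)]\leq\kappa\,\E[c(O)]$.
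\end{lemma}

\begin{proof}
Let $B=O\cap R$. Like $G$, this set is blind and determines the sign of $D$. In particular, $G=B=R$ if $D=0$. When $D\neq0$, let $\sigma$ denote its sign. For $i\in R$, define the amortized cost
\[
z_i=\begin{cases}
\frac12(\pi_i^+w_i^++\pi_i^-w_i^-)&\text{if }i\in G\cap B,\\[2pt]
\pi_i^\sigma w_i^\sigma&\text{otherwise.}
\end{cases}
\]
Fix all votes other than $i$. This fixes whether $i\in G$ and whether $i\in B$. If $i\notin G\cap B$, it also fixes $\sigma$, because a set that omits $i$ determines the sign. Since $\pi_i^+w_i^+$ and $\pi_i^-w_i^-$ both have mean $c_i$, the conditional mean of $z_i$ is $c_i$ in every case. Summing over $i$ gives
\[
\E[z(G)]=\E[c(G)]\qquad\text{and}\qquad\E[z(B)]=\E[c(B)]\leq\E[c(O)].
\]
It thus suffices to show that $z(G)\leq\kappa\,z(B)$ on every realization.

This is clear if $D=0$ or $G=\emptyset$. Otherwise, write $w=w^\sigma$, let $\ell$ be the last vote of the prefix $G$ of $L^\sigma$, and let $\lambda=\pi_\ell^\sigma$. The prices $\pi_i^\sigma$ are at most $\lambda$ inside $G$ and at least $\lambda$ outside it. Cancelling the votes in $G\cap B$ gives
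\begin{equation}\label{eq:exchange}
z(G)-z(B)\leq\lambda\,w(G\setminus B)-\lambda\,w(B\setminus G)=\lambda\,(w(G)-w(B)).
\end{equation}
So we are done unless $w(G)>w(B)$, which we now assume. By the definition of $G$ and~\eqref{eq:certificate},
\begin{equation}\label{eq:overshoot}
w(G\setminus\{\ell\})\leq\theta^\sigma<w(B).
\end{equation}
Thus $0<w(G)-w(B)<w_\ell\leq2$, which forces $w(G)-w(B)=1$ and $w_\ell=2$. Some weight is then odd, so $\kappa=2$.

By~\eqref{eq:overshoot}, $B$ contains a vote $i\notin G\setminus\{\ell\}$ with $w_i\geq1$. If $i=\ell$, then $z_i\geq\frac12\lambda w_\ell=\lambda$. If not, then $i\notin G$ and $z_i=\pi_i^\sigma w_i\geq\lambda$. Hence $\lambda\leq z(B)$, and~\eqref{eq:exchange} gives $z(G)\leq z(B)+\lambda\leq2z(B)$.
\end{proof}

Algorithm~\ref{alg:duel} decides a duel adaptively. When $\kappa=1$, it is the SBB strategy.

\begin{algorithm}[ht]
\caption{An adaptive algorithm for deciding a duel}\label{alg:duel}
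$S\gets\emptyset$\;
\While{\textup{$S$ does not determine the sign of $D$}}{
  \For{$\sigma\in\{+,-\}$}{
    $q^\sigma\gets\lfloor(\theta^\sigma-w^\sigma(S))/2\rfloor+1$\;
    $F^\sigma\gets$ the first $q^\sigma$ votes of $R\setminus S$ in $L^\sigma$ (all of them, if there are fewer)\;
  }
  inspect any vote in $F^+\cap F^-$ and add it to $S$\;
}
\Return the sign of $D$
\end{algorithm}

\begin{lemma}\label{lem:sbb}
In every iteration of Algorithm~\ref{alg:duel}, the set $F^+\cap F^-$ is nonempty and contained in $G$.
\end{lemma}

\begin{proof}
The sign is not yet determined, so $S\neq R$, and $q^+,q^-\geq1$ by~\eqref{eq:certificate}. Since $\theta^++\theta^-=2|R|$ and $w_i^++w_i^-=2$, we have $q^++q^->|R\setminus S|$. Hence $F^+$ and $F^-$ intersect. The votes that precede a member of $F^\sigma$ in $L^\sigma$ have total weight at most $w^\sigma(S)+2(q^\sigma-1)\leq\theta^\sigma$. Thus $F^\sigma\subseteq G^\sigma$.
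\end{proof}

The next lemma is the round robin of~\cite{AHKU17}. We need it only to limit the number of rounds.

\begin{lemma}\label{lem:merge}
Any two orders of $R$ can be merged into one, so that each prefix $Q$ of either order lies in a prefix of the merged order of cost at most $2c(Q)$.
\end{lemma}

\begin{proof}
Each vote ends one prefix in each order. Label it with the smaller of the two prefix costs, and sort by label. The votes with label at most $c(Q)$ include $Q$, and they form the union of two prefixes of cost at most $c(Q)$ each.
\end{proof}

\begin{corollary}\label{cor:duel}
A duel can be decided at expected cost at most $\kappa\,\E[c(O)]$. It can be decided in one round at expected cost at most $2\kappa\,\E[c(O)]$.
\end{corollary}

\begin{proof}
Algorithm~\ref{alg:duel} pays at most $c(G)$ by Lemma~\ref{lem:sbb}. Since $G$ is a prefix of $L^+$ or $L^-$ and determines the sign, following the merge of these two lists costs at most $2c(G)$. Now apply Lemma~\ref{lem:greedy}.
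\end{proof}

The expectations in Corollary~\ref{cor:duel} are conditioned on the state in which the duel starts. Averaging over that state turns the two bounds into $\kappa\cdot\OPT$ and $2\kappa\cdot\OPT$, which is how we use them below.

\section{Absolute Majority}\label{sec:absolute}

We run Phase~1 and then hold one duel for each of the at most two survivors in turn. The duel for candidate $j$ has
\[
D=N_j([n])-\bigl(n-N_j([n])\bigr)-\tfrac12.
\]
Thus $y$ is $1$ on $j$ and $-1$ on all other candidates, and $\kappa=1$. The constant $s$ absorbs the term $-\frac12$ and the votes already inspected. We have $D>0$ if $f(X)=j$, and $D<0$ otherwise. Only a survivor can win, so these duels determine $f$.

\begin{theorem}\label{thm:absolute}
For absolute majority, there is a $4$-approximation algorithm. There are also a $6$-approximation algorithm with three rounds of adaptivity and a $10$-approximation algorithm with two rounds.
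\end{theorem}

\begin{proof}
By Lemma~\ref{lem:phase1} and Corollary~\ref{cor:duel}, the expected cost is at most $(2+1+1)\,\OPT$. If each duel is decided in one round, we use three rounds and pay at most $(2+2+2)\,\OPT$.

For two rounds, compute the one-round orders of both duels at the end of Phase~1, and follow their merge until both duels are decided. Let $T_1$ and $T_2$ be the costs of deciding the duels by their own orders, with $0$ for a duel that does not exist. By Lemma~\ref{lem:merge}, the second round costs at most $2\max\{T_1,T_2\}\leq2(T_1+T_2)$. The expected total is at most $(2+2\cdot(2+2))\,\OPT$.
\end{proof}

\section{Relative Majority}\label{sec:relative}

We again run Phase~1. Every candidate with the largest final count survives it. So $f$ is already determined if there is just one survivor, or if no vote is left. Otherwise, there are exactly two survivors $\alpha$ and $\beta$, and we hold the duel with
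\[
D=N_\alpha([n])-N_\beta([n]).
\]
Here $y$ is $1$ on $\alpha$, $-1$ on $\beta$, and $0$ elsewhere. The value $f(X)$ is $\alpha$, $\beta$, or $0$ according to whether $D$ is positive, negative, or zero.

\begin{theorem}\label{thm:relative}
For relative majority, there is a $6$-approximation algorithm. There is also an $8$-approximation algorithm with two rounds of adaptivity.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:phase1} and Corollary~\ref{cor:duel} with $\kappa\leq2$. The expected cost is at most $(4+2)\,\OPT$ if the duel is decided by Algorithm~\ref{alg:duel}, and at most $(4+4)\,\OPT$ if it is decided in one round.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Under both voting rules, each phase is analyzed by comparing a sorted prefix with the set that an optimal strategy inspects. Phase~1 makes this comparison with the true costs, and Phase~2 with amortized costs. We do not know whether the resulting factors $4$ and $6$ are tight for these algorithms. Our argument also leaves open two questions from~\cite{HLS24}: whether the problem is NP-hard, and whether a single round suffices for a constant factor.

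\end{document}
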